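\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\R P}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Optimal trisections of the Price twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a real projective plane with Euler number $\pm2$, in $2$-bridge position with respect to a genus-$g$ trisection of a $4$-manifold $X^4$. Kim and Miller trisected the Price twists $\tau_S(X^4)$ and $\Sigma_S(X^4)$ in genus $g+6$. We lower this to $g+3$ and prove that the new bound is optimal for both twists, even when $X^4=S^4$. Our examples show that $\Sigma_S(S^4)$ need not be a homotopy sphere: its fundamental group can have arbitrarily large rank. The same construction trisects every surgery on a torus or Klein bottle with Euler number zero in genus $g+4$.
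\end{abstract}

\maketitle

\section{Introduction}

Trisections, due to Gay and Kirby \cite{GK}, play the role in dimension four that Heegaard splittings play in dimension three. Meier and Zupan \cite{MZ} showed how to put a surface in bridge position with respect to a trisection, which raised the problem of trisecting the result of surgery on that surface. Gay and Meier \cite{GM} solved it for spheres. Kim and Miller \cite{KM} then built relative trisections of general surface complements and used them to trisect the \emph{Price twists} $\tau_S(X^4)$ and $\Sigma_S(X^4)$ along a projective plane $S$. Their diagrams were studied further by Naylor \cite{Naylor} and Isoshima \cite{Isoshima}.

If $S$ is in $(1,2)$-bridge position in a $(g,k)$-trisection, then the construction of \cite{KM} gives a $(g+2,k+2,0,3)$-relative trisection of the complement and $(g+6,k+2)$-trisections of the twists. In this paper, we halve this cost and show that it cannot be reduced further.

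\begin{theorem}\label{thm:upper}
Let $S\subset X^4$ be a projective plane with Euler number $\pm2$, in $(1,2)$-bridge position with respect to a $(g;k_1,k_2,k_3)$-trisection. Then $\tau_S(X^4)$ and $\Sigma_S(X^4)$ admit $(g+3;k_1+1,k_2+1,k_3+1)$-trisections.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $k\ge3$ there is a projective plane $S\subset S^4$, in $(1,2)$-bridge position with respect to a $(3k,k)$-trisection, such that $\pi_1(\tau_S(S^4))$ and $\pi_1(\Sigma_S(S^4))$ are infinite groups of rank $k+1$. Both manifolds have trisection genus $3k+3$, and none of the four parameters in Theorem \ref{thm:upper} can be lowered for either of them.
\end{theorem}

It is stated in \cite{KM} and \cite{Isoshima} that $\Sigma_S(S^4)$ is always a homotopy sphere. Theorem \ref{thm:sharp} shows that this is false. It also shows that the Price twist is strictly more general than the Gluck twist in $S^4$, a point left open in \cite[Section 3.1]{KM}.

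\begin{corollary}
Infinitely many homotopy types of homology $4$-spheres arise as $\Sigma_S(S^4)$.
\end{corollary}

Our examples are deform-spins in the sense of Price and Roseman \cite{PR}. The idea of deforming a composite knot by a braid together with a reflection is due to Hughes, Kim, Miller and Nahm \cite{HKMN}, who used it to disprove the Kinoshita conjecture. We use different knots and braids in order to control the bridge position and the groups of both twists.

Aranda and Moeller \cite{AM} trisected torus surgeries by concatenating pieces that depend on the gluing matrix. Our method gives a bound independent of the gluing.

\begin{theorem}\label{thm:torus}
Let $S\subset X^4$ be a torus or Klein bottle with Euler number $0$, in $(1,3)$-bridge position with respect to a $(g;k_1,k_2,k_3)$-trisection. Then every manifold obtained by deleting and regluing $\nu(S)$ admits a $(g+4;k_1+1,k_2+1,k_3+2)$-trisection.
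\end{theorem}

For tori, the best possible constant here is $3$ or $4$. We do not determine which.

Sections \ref{sec:tri} and \ref{sec:price} contain background on trisections and on the Price twist. In Section \ref{sec:complement}, we decompose the complement of an arbitrary connected surface. In Section \ref{sec:glue}, we reglue and prove Theorems \ref{thm:upper} and \ref{thm:torus}. Section \ref{sec:example} contains the examples of Theorem \ref{thm:sharp}, and Section \ref{sec:questions} lists some questions.

\section{Trisections and bridge trisections}\label{sec:tri}

\subsection{Definitions}
Manifolds and maps are smooth, and $X^4$ is closed, connected and oriented.

\begin{definition}\cite{GK}
A \emph{$(g;k_1,k_2,k_3)$-trisection} is a decomposition $X^4=X_1\cup X_2\cup X_3$ in which $X_i\cong\natural_{k_i}S^1\times B^3$, each $H_{ij}=X_i\cap X_j$ is a genus-$g$ handlebody, and $\Sigma=X_1\cap X_2\cap X_3$ is the common boundary of the $H_{ij}$. If every $k_i$ equals $k$, we call it a $(g,k)$-trisection. The \emph{trisection genus} of $X^4$ is the least possible $g$.
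\end{definition}

Each $\pi_1(X_i)$ surjects onto $\pi_1(X^4)$, and $\chi(X^4)=2+g-\sum k_i$. Hence
\begin{equation}\label{eq:lower}
k_i\ge\operatorname{rank}\pi_1(X^4),\qquad g\ge\chi(X^4)-2+3\operatorname{rank}\pi_1(X^4).
\end{equation}

\begin{definition}\cite{MZ}
A closed surface $S\subset X^4$ is in \emph{bridge position} if each $S\cap X_i$ consists of $c_i$ boundary-parallel disks and each $S\cap H_{ij}$ is a trivial tangle of $b$ arcs. If every $c_i$ equals $c$, this is \emph{$(c,b)$-bridge position}.
\end{definition}

We have $\chi(S)=\sum c_i-b$. Every surface can be isotoped into bridge position. If $S$ is connected and $c_i>1$, then a \emph{meridional stabilization} raises $g$ and $k_i$ by one and lowers $b$ and $c_i$ by one \cite{MZ}. Thus we can always reach $(1,3-\chi(S))$-bridge position.

We use two more facts from \cite{MZ}. Every bridge splitting of an unknot in $\#_kS^1\times S^2$ is obtained from the standard one by stabilizations and perturbations. Moreover, the boundary-parallel disk that this unknot bounds in $\natural_kS^1\times B^3$ is unique up to isotopy rel boundary. Together these give the following normal form.

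\begin{lemma}\label{lem:normal}
Let $S$ be in $(1,b)$-bridge position and let $D_3=S\cap X_3$. There is a $3$-ball $B\subset\partial X_3$, meeting $\Sigma$ in a disk, such that $\partial D_3\subset B$ is obtained from the boundary of a $2b$-gon in $B\cap\Sigma$ by pushing its edges alternately into $H_{13}$ and $H_{23}$. Moreover, $(X_3,D_3)=(B^4,D^2)\natural(X_3,\emptyset)$, where $D^2$ is unknotted and $B^4\cap\partial X_3=B$.
\end{lemma}

\subsection{Absorbing 2-handles}
The next lemma is a variant of the passage from handle decompositions to trisections in \cite{GK}, and from multisections to trisections in \cite{IN}.

\begin{lemma}\label{lem:absorb}
Let $S\subset X^4$ be a closed surface, possibly empty. Suppose that $X^4$ is built from $Z_1\cup Z_2$ by attaching $m$ $2$-handles disjoint from $S$ and then gluing on $Z_3$, where:
\begin{itemize}
\item $Z_i\cong\natural_{k_i}S^1\times B^3$, and $S\cap Z_i$ consists of $c_i$ boundary-parallel disks;
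\item $Z_1\cap Z_2=H_0$, and $\partial Z_1=H_0\cup_\Sigma H_1$ and $\partial Z_2=H_0\cup_\Sigma H_2$ are genus-$g$ Heegaard splittings in which $S$ meets each $H_j$ in a trivial tangle of $b$ arcs;
\item the attaching link in $H_1\cup H_2$ is isotopic, in the complement of $S$, to a union of disjoint curves on $\Sigma$. The framings are arbitrary.
\end{itemize}
Then $S$ is in bridge position, with the same $b$ and $c_i$, with respect to a $(g+m;k_1,k_2,k_3)$-trisection of $X^4$.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_m\subset\Sigma$ be the curves, and choose points $p_j\in\ell_j$. Take a collar $\Sigma\times[0,1]$ of $\Sigma$ in $H_1$ in which $S$ is vertical. Let $T_j$ be a regular neighborhood in $H_1\cup H_2$ of $(\ell_j\times\{1\})\cup(\{p_j\}\times[0,1])$. It is a solid torus meeting $H_2$ in a small ball, and we may use it as the attaching region of the $j$th handle $h_j$. Put
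\[X_1=Z_1,\qquad X_2=Z_2\cup h_1\cup\dots\cup h_m,\qquad X_3=Z_3.\]
Each $h_j$ is a $4$-ball meeting $Z_2$ in a $3$-ball, so $X_2\cong Z_2$.

The intersection $X_1\cap X_2$ is the boundary sum of $H_0$ with the solid tori $T_j\cap H_1$. The intersection $X_2\cap X_3$ is the boundary sum of a copy of $H_2$ with the solid tori $\partial h_j\setminus T_j$. Finally, $X_1\cap X_3=H_1\setminus\bigcup T_j$. To understand it, first delete neighborhoods of the annuli $\ell_j\times[0,1]$ from $H_1$, which leaves a copy of $H_1$. Then restore the part of each neighborhood lying outside $T_j$, which is a $1$-handle. So each double intersection is obtained from one of the $H_j$ by attaching $m$ $1$-handles away from $S$. It is therefore a handlebody of genus $g+m$ containing a trivial tangle.
\end{proof}

\section{The Price twist}\label{sec:price}

For a connected surface $S\subset X^4$, let $\nu(S)$ be an open tubular neighborhood, let $Y$ be its boundary, and let $\pi:Y\to S$ be the circle bundle, with fiber $\mu$. For a diffeomorphism $\phi:Y\to Y$, write
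\[X_\phi=(X^4\setminus\nu(S))\cup_\phi\overline{\nu(S)},\]
so that $\phi(\mu)$ bounds a normal disk in the new copy of $\overline{\nu(S)}$. By van Kampen's theorem, $\pi_1(X_\phi)=\pi_1(X^4\setminus S)/\ncl{\phi(\mu)}$.

Now let $S\cong\RP^2$ have Euler number $\pm2$. Then $Y$ is the quaternion space $Q=S^3/Q_8$. We view $Q$ as the space of triples $(L_1,L_2,L_3)$ of mutually orthogonal lines in $\R^3$, with $\pi(L_1,L_2,L_3)=L_1$. Rotation about a fixed line $L$ defines a Seifert fibration of $Q$ with singular fibers
\[S_{-1}=\{L_1=L\},\qquad S_0=\{L_2=L\},\qquad S_1=\{L_3=L\}.\]
Thus $S_{-1}=\mu$, while $S_0$ and $S_1$ are sections of $\pi$ over a projective line. Up to sign, they represent the elements $i,j,k$ of $Q_8$.

Price \cite{Price} showed that every self-diffeomorphism of $Q$ is isotopic to one permuting these three curves, and that $X_\phi$ depends only on the image of $S_{-1}$. Following \cite{KM}, we write $\tau_S(X^4)$ for $X_\phi$ when this image is $S_0$, and $\Sigma_S(X^4)$ when it is $S_1$.

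If $X^4=S^4$, then $\mu$ generates $H_1(S^4\setminus S)\cong\Z/2$, so exactly one of the other two singular fibers is null-homologous in the complement. We label that one $S_0$. Then $H_1(\tau_S(S^4))\cong\Z/2$ and $\Sigma_S(S^4)$ is a homology sphere. If the image of $\pi_1(Q)$ in $\pi_1(S^4\setminus S)$ has order two, then $S_1$ is homotopic to $\mu$ and $\Sigma_S(S^4)$ is a homotopy sphere. This is the case when $S$ is the sum of a $2$-knot and an unknotted projective plane, and then $\Sigma_S(S^4)$ is the Gluck twist on the $2$-knot \cite{KSTY}. The first example in which the image is larger appears in \cite{HKMN}.

\section{Decomposing surface complements}\label{sec:complement}

Let $S\subset X^4$ be any closed connected surface, and put $n=2-\chi(S)$. Kim and Miller arrange an open book on $Y$ before gluing. We will use only a Heegaard splitting of $Y$, namely the vertical splitting familiar from the theory of Seifert manifolds \cite{MS}.

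\subsection{Vertical handlebodies}
A \emph{spine} of $S$ is a connected graph whose complement is an open disk.

\begin{definition}
A \emph{vertical handlebody} in $Y$ is a regular neighborhood of $\pi^{-1}(p)\cup\sigma(\Lambda)$, where $\Lambda$ is a spine of $S$, $p$ is a vertex of $\Lambda$, and $\sigma$ is a section of $\pi$ over $\Lambda$.
\end{definition}

\begin{lemma}\label{lem:vertical}
Any two vertical handlebodies are isotopic. If $N$ is one of them and $c\subset S$ is a nonseparating simple closed curve, then the following curves can be isotoped into $\partial N$:
\begin{enumerate}
\item any section of $\pi$ over $c$;
\item any simple closed curve in the torus $\pi^{-1}(c)$, when $c$ is two-sided.
\end{enumerate}
\end{lemma}

\begin{proof}
A regular neighborhood of a spine is the complement of a disk, so any two such neighborhoods are related by an isotopy of $S$ matching the chosen vertices. Isotopies of $S$ lift to $Y$, and $\sigma$ extends over the neighborhood. We may therefore take $\Lambda$ to be a fixed wedge of circles based at $p$. Two sections that agree at $p$ differ over each circle by a multiple of the fiber. Sliding one end of the corresponding edge around $\pi^{-1}(p)$ changes this multiple by one. Edge slides preserve the isotopy class of a regular neighborhood, so the first claim follows.

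We may now choose $\Lambda$ to contain $c$ as one of its circles. In case (1), choose $\sigma$ to extend the given section. The curve is then a cycle in the graph defining $N$, and so is parallel into $\partial N$. In case (2), a regular neighborhood of $\pi^{-1}(p)\cup\sigma(c)$ in the torus $\pi^{-1}(c)$ is a once-punctured torus $T$. Thus $N$ is $T\times[-1,1]$ with $1$-handles attached. Every simple closed curve in $\pi^{-1}(c)$ can be isotoped into $T\times\{1\}$ and off the feet of these handles.
\end{proof}

\subsection{The complement}
Suppose that $S$ is in $(1,n+1)$-bridge position with respect to a $(g;k_1,k_2,k_3)$-trisection. A prime will denote deletion of $\nu(S)$. Put $D_i=S\cap X_i$, and let $V_i=\pi^{-1}(D_i)$, a solid torus in $\partial X_i'$. Put $A_{ij}=\pi^{-1}(S\cap H_{ij})$, a union of $n+1$ annuli in $\partial H'_{ij}$. Define
\[H_0=H_{12}',\qquad H_1=H_{13}'\cup V_1,\qquad H_2=H_{23}'\cup V_2.\]
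These have the common boundary $\widehat\Sigma=\Sigma'\cup A_{12}$, and $\partial X_i'=H_0\cup H_i$ for $i=1,2$.

\begin{proposition}\label{prop:complement}
We have $X_i'\cong\natural_{k_i+1}S^1\times B^3$, and $H_0,H_1,H_2$ are handlebodies of genus $g+n+1$. If $W$ is a $4$-manifold with boundary $Y$, then $X_3'\cup_{V_3}W\cong W\natural X_3$. The induced identification $H_1\cup H_2\cong Y\#\partial X_3$ carries $H_1$ to $N\natural H_{13}$, where $N\subset Y$ is a vertical handlebody.
\end{proposition}

\begin{proof}
Deleting a boundary-parallel disk from $X_i$ adds a summand $S^1\times B^3$. Since the tangles are trivial, $H_{ij}'$ is obtained from $H_{ij}\sqcup(A_{ij}\times I)$ by joining each of the $n+1$ solid tori to $H_{ij}$ by a $1$-handle. Hence $H_0$ is a handlebody of genus $g+n+1$. For $i=1,2$, the solid tori $A_{i3}\times I$ are collars on $\partial V_i$. So $H_i$ is obtained by joining $V_i$ to $H_{i3}$ by $n+1$ $1$-handles, and it too is a handlebody of this genus.

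By Lemma \ref{lem:normal}, $X_3'=(B^4\setminus\nu(D^2))\natural X_3$. The first summand is $V_3\times I$, so gluing it to $W$ only adds a collar. This proves that $X_3'\cup_{V_3}W\cong W\natural X_3$. It also identifies the exterior of the unknot $\partial D_3\subset\partial B^4$ with $V_3$, by the identity on the boundary torus. We may assume that a given spanning disk of this unknot corresponds to a section over $D_3$.

In $\partial B^4$, the unknot is a polygon on the equatorial sphere with its edges pushed alternately up and down. The upper hemisphere, with the upper arcs drilled out, is a regular neighborhood of the union of $A_{13}$ and a star joining a central point to its $n+1$ annuli. This star can be drawn on a spanning disk: use the polygon, pushed slightly upward, together with the bridge disks.

The part of $H_1$ in the summand $Y$ is therefore a regular neighborhood of the union of $V_1$ and a star lying in a section over $D_3$. Shrink $V_1$ to its central fiber, and slide the ends of the star to one point of that fiber. We obtain a regular neighborhood of the fiber together with a section over a graph $\Lambda$. This graph has one vertex in each of $D_1$ and $D_3$, and one edge crossing each arc of $S\cap H_{13}$. It is a spine, because $D_1\cup D_3$ is a regular neighborhood of $\Lambda$ whose complement is the interior of $D_2$.
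\end{proof}

\section{Regluing $\nu(S)$}\label{sec:glue}

We keep the notation of Section \ref{sec:complement}.

\begin{proposition}\label{prop:reglue}
If $\phi(\mu)$ can be isotoped into the boundary of a vertical handlebody, then $X_\phi$ admits a $(g+n+2;k_1+1,k_2+1,k_3+n)$-trisection.
\end{proposition}

\begin{proof}
Let $W$ be the new copy of $\overline{\nu(S)}$. It consists of $\natural_nS^1\times B^3$ and one $2$-handle $h$, whose belt circle is $\phi(\mu)\subset Y$. By Proposition \ref{prop:complement}, the complement of $X_1'\cup X_2'$ in $X_\phi$ is $W\natural X_3$. Turning $h$ upside down, we see that $X_\phi$ is built from $X_1'\cup X_2'$ by attaching a $2$-handle along $\phi(\mu)\subset Y\#\partial X_3$ and then gluing on $\natural_{k_3+n}S^1\times B^3$.

By Lemma \ref{lem:vertical}, $\phi(\mu)$ can be isotoped into the boundary of the particular handlebody $N$ of Proposition \ref{prop:complement}. The isotopy can avoid the ball used in the connected sum, so the attaching circle is isotopic to a curve on $\widehat\Sigma$. Now apply Lemma \ref{lem:absorb} with $m=1$ and the empty surface.
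\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Here $n=1$, and $\phi(\mu)$ is $S_0$ or $S_1$. Both are sections over a projective line, so Lemma \ref{lem:vertical}(1) and Proposition \ref{prop:reglue} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Here $n=2$. By Lemma \ref{lem:vertical}(2), it suffices to isotope $\phi(\mu)$ into $\pi^{-1}(c)$ for some two-sided nonseparating curve $c$. We use Waldhausen's theorem that homotopic diffeomorphisms of a closed orientable Haken manifold are isotopic \cite{Waldhausen}.

If $S$ is a torus, then $Y=T^3$ and $\phi$ is isotopic to a linear map. Every linear circle lies in the preimage of a linear circle in $S$. If $S$ is a Klein bottle, then $Y$ is the torus bundle over $S^1$ with monodromy $-I$, and its fiber is $\pi^{-1}(c)$ for the two-sided nonseparating curve $c$. The fiber subgroup is the kernel of $\pi_1(Y)\to H_1(Y)/\text{torsion}$, so it is characteristic. Hence $\phi$ is isotopic to a map preserving $\pi^{-1}(c)$, and this torus contains $\mu$.
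\end{proof}

An arbitrary bridge position of a projective plane reaches $(1,2)$-bridge position after $\sum(c_i-1)=b-2$ meridional stabilizations. This gives the following form of Theorem \ref{thm:upper}.

\begin{corollary}
Let $S\subset X^4$ be a projective plane with Euler number $\pm2$, in bridge position with parameters $b,c_1,c_2,c_3$ with respect to a $(g;k_1,k_2,k_3)$-trisection. Then both Price twists admit $(g+b+1;k_1+c_1,k_2+c_2,k_3+c_3)$-trisections.
\end{corollary}

\section{Examples}\label{sec:example}

We now prove Theorem \ref{thm:sharp}. We first put certain deform-spun projective planes in bridge position. We then choose the knot and the deformation so that the groups of both twists map onto amalgams of $k$ copies of $SL_2(\F_8)$. Finally, we bound the rank of these amalgams.

\subsection{Deform-spun projective planes}
Let $C=[-1,1]^2$. On $C\times S^1$ use coordinates $(x,y,\theta)$, and put
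\[\iota_0(x,y,\theta)=(-x,y,-\theta),\qquad R_\pm=\{y=\pm1\},\qquad *=(0,1,0).\]

\begin{definition}
A \emph{marked exterior} is the exterior $M$ of a knot in $S^3$, with a neighborhood of $\partial M$ identified with a neighborhood of the boundary of $C\times S^1$, so that the $S^1$ factor is a meridian $\mu$. We write $\lambda=\partial C\times\{0\}$. An \emph{inversion} is a diffeomorphism of $M$ equal to $\iota_0$ near $\partial M$. A \emph{genus-$h$ function} is a Morse function $M\to[-1,1]$, equal to $y$ near $\partial M$, with $h$ critical points of index one, $h$ of index two, and no others.
\end{definition}

Let $f$ be an inversion. Write $M_f$ for its mapping torus and $s$ for the loop in $M_f$ traced by $*$. Attaching a $2$-handle to $M$ along $\partial M\setminus R_+$ gives a $3$-ball $B$ containing an arc $t$, the cocore of the handle. The map $f$ extends to $(B,t)$ by a rotation of the handle. Identify $\partial B$ with $S^2=\mathbb C\cup\{\infty\}$ so that $*=\infty$, $\partial t=\{\pm1\}$ and $f(\zeta)=-\zeta$.

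Undoing this rotation at constant speed identifies $\partial B\times_fS^1$ with $S^2\times S^1$. The boundary of the M\"obius band $t\times_fS^1$ then bounds the disk
\[\Delta=\{(\zeta,\zeta^2):|\zeta|\le1\}\subset S^2\times D^2.\]
By Cerf's theorem \cite{Cerf}, $B\times_fS^1\cong B^3\times S^1$. We obtain a projective plane
\[S_f=(t\times_fS^1)\cup\Delta\ \subset\ (B\times_fS^1)\cup(S^2\times D^2)\cong S^4.\]

\begin{lemma}\label{lem:groups}
The fundamental groups of the two Price twists along $S_f$ are, in some order, the groups $\pi_1(M_f)/\ncl{s,\lambda\mu^\epsilon}$ for $\epsilon=0,1$.
\end{lemma}

\begin{proof}
Projecting to $S^2$ shows that $Z=(S^2\times D^2)\setminus\Delta$ is homotopy equivalent to a circle with a $2$-cell attached by degree two. So $\pi_1(Z)=\langle\mu\mid\mu^2\rangle$, and $s$ bounds the disk $\{\infty\}\times D^2$ in $Z$. The group of $(S^2\times S^1)\setminus\partial\Delta$ is $\langle\mu,s\mid s\mu s^{-1}=\mu^{-1}\rangle$, and $\pi_1(Z)$ is its quotient by $s$. By van Kampen's theorem, $\pi_1(S^4\setminus S_f)=\pi_1(M_f)/\ncl{s}$.

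The union of $t$ and a chord of $\Delta$ is a one-sided curve on $S_f$. A push-off of it differs from $\lambda$ by an element of $\pi_1(Z)$. Thus, in the map from $Q_8$ to $\pi_1(S^4\setminus S_f)$, the meridian $i$ goes to the involution $\mu$, and $j$ goes to $\lambda$ or $\lambda\mu$. Then $k=ij$ goes to the other one. The twists kill $j$ and $k$ respectively.
\end{proof}

The trisection in the next proposition is analogous to those of spun manifolds and open books in \cite{Meier,KS}. The first step of the proof is the familiar argument with separable gradients; compare \cite{JTZ}.

\begin{proposition}\label{prop:spin}
Suppose that a genus-$h$ function $\varphi$ on $M$ can be joined to $\varphi\circ f^{-1}$ through genus-$h$ functions. Then $S_f$ is in $(1,2)$-bridge position with respect to a $(3h,h)$-trisection of $S^4$.
\end{proposition}

\begin{proof}
\emph{Step 1: an invariant surface.} Consider gradient-like vector fields equal to $\partial_y$ near $\partial M$. Call such a field \emph{good} if no flow line ascending from an index-two point reaches an index-one point or the point $*$. Each kind of failure requires two specified flow lines to meet a level surface at the same point, so it has codimension two. We may therefore join a good field $\xi$ for $\varphi$ to $f_*\xi$ through good fields, along the given path of functions.

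For a good field, the critical values can be rearranged according to index. This gives a surface $F$ transverse to the field, with boundary $\partial M\cap\{y=0\}$, which separates $R_-$ and the index-one points from $R_+$ and the index-two points. The flow line descending from $*$ crosses $F$; let $\kappa$ be its segment from $*$ to $F$. Any two such surfaces meet the same flow lines, once each, so the pair $(F,\kappa)$ is unique up to isotopy along the flow. Also, $F$ keeps its defining properties under small changes of the field. It follows that $(F,\kappa)$ is isotopic rel $\partial M$ to $(f(F),f(\kappa))$.

An isotopy of $f$ rel $\partial M$ does not change $(S^4,S_f)$. So we may assume that $f$ preserves $F$ and $\kappa$, and rotates a tubular neighborhood of $\kappa$ by a half turn.

\emph{Step 2: four pieces.} Cap off $F$ in $B$ with two disks parallel to the core of the $2$-handle, and then delete $\nu(\kappa)$ from $B$. The deletion changes $(B,t,f)$ only by an equivariant collar, so we keep the same notation. The ball is now split by a genus-$h$ surface $F^\circ$ with one boundary component into $f$-invariant handlebodies $H_-$ and $H_+$. They meet $\partial B$ in the disks $D_-=\{|\zeta|\ge2\}$ and $D_+=\{|\zeta|\le2\}$. The arc $t\cap H_-$ is trivial, and $(H_+,t\cap H_+)$ is obtained from $(D_+,\partial t)\times[0,1]$ by attaching $h$ $1$-handles to $D_+\times\{1\}$ away from $t$.

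Cut $D^2$ along a chord $d$ into disks $E_1$ and $E_2$, with $0$ in the interior of $E_1$. Let $I_j=E_j\cap S^1$. Then $S^4$ is the union of
\begin{align*}
Z_1&=(H_-\times I_1)\cup(D_-\times E_1), & Z_2&=(H_+\times I_1)\cup(D_+\times E_1),\\
Z_3&=(H_-\times I_2)\cup(D_-\times E_2), & Z_4&=(H_+\times I_2)\cup(D_+\times E_2).
\end{align*}
Each piece is $\natural_hS^1\times B^3$. In $Z_1$ and $Z_3$, the surface $S_f$ is the product of a trivial arc with an interval. The pair $(Z_2,S_f\cap Z_2)$ is obtained from the unknotted disk $\Delta\cap(D_+\times E_1)$ in the $4$-ball $D_+\times E_1$ by adding a collar and $h$ $1$-handles. So each of $Z_1,Z_2,Z_3$ meets $S_f$ in one boundary-parallel disk.

The three intersections
\[Z_1\cap Z_2\cong F^\circ\times I,\qquad Z_1\cap Z_3\cong H_-\natural H_-,\qquad Z_2\cap Z_4\cong H_+\natural H_+\]
are handlebodies bounded by the genus-$2h$ surface $\Sigma=(F^\circ\times\partial I_1)\cup(\partial F^\circ\times d)$. Each meets $S_f$ in a trivial tangle of two arcs. In the first and third, these arcs are vertical in a product structure. In the second, there is one trivial arc in each summand.

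\emph{Step 3: absorbing $Z_4$.} Since $\Delta$ is unbranched over $E_2$, we have $(Z_4,S_f\cap Z_4)\cong(H_+,t\cap H_+)\times I$. This piece is attached to $Z_1\cup Z_2$ along $(H_+\times\partial I)\cup(D_+\times I)$. It therefore consists of a collar, in which $S_f$ is a product, and one $2$-handle for each $1$-handle of $H_+$. The attaching circles are $(a_j\times\partial I)\cup(\partial a_j\times I)$, where $a_j$ is the core of the $j$th $1$-handle, extended vertically to $D_+$.

By sliding their endpoints to $\partial D_+$, we can isotope the $a_j$ in the complement of $t$ to disjoint arcs in $F^\circ$. So the attaching circles are isotopic in the complement of $S_f$ to disjoint curves on $\Sigma$. Lemma \ref{lem:absorb} applies with $g=2h$ and $m=h$.
\end{proof}

\subsection{The summand}
Write $\F_8=\F_2(\omega)$ with $\omega^3=\omega+1$. Let $A=SL_2(\F_8)$, and put
\[u(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad U=\{u(a):a\in\F_8\}\cong\F_2^3.\]
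The group $A$ is generated by $U$ and $w$.

\begin{lemma}\label{lem:summand}
There are a marked exterior $J$, an inversion $\iota$ of $J$ preserving a genus-one function, and an epimorphism $\rho:\pi_1(J_\iota)\to A$ taking $\mu,\lambda,s$ to a basis of $U$.
\end{lemma}

\begin{proof}
The elements $m=u(\omega^3)$, $p=u(\omega^2)$ and $q=u(\omega)$ form a basis of $U$. Consider the tuple
\begin{equation}\label{eq:tuple}
(\,mwqwpw,\ \ w,\ \ p,\ \ wqw\,),
\end{equation}
whose product is $m$. The trace of $u(a)w\,u(b)w\,u(c)w$ is $abc+a+b+c$, so the first entry has trace $\omega^6+\omega^3+\omega+\omega^2=0$. Hence all four entries square to the identity.

Let $O$ be a disk with four cone points of order two, based at a boundary point. The tuple \eqref{eq:tuple} defines a homomorphism $\rho:\pi_1^{\mathrm{orb}}(O)\to A$ sending the boundary loop to $m$. Its image contains $U$ and $w$, so it is onto. The double cover $F\to O$ branched at the cone points is a torus with two holes, and the deck transformation $\iota$ exchanges the holes.

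The Hurwitz moves $(a,b)\mapsto(aba^{-1},a)$ and $(a,b)\mapsto(b,b^{-1}ab)$ on adjacent entries correspond to changes of the system of arcs from the base point to the cone points. Moving the third entry of \eqref{eq:tuple} to the right gives a tuple of the form $(\cdot,w,\cdot,p)$. Moving the fourth entry to the left three times, conjugating it only as it passes $w$, gives one of the form $(q,\cdot,w,\cdot)$. Let $\delta_-$ be the last arc of the first system and $\delta_+$ the first arc of the second. The loops around their cone points map to $p$ and $q$ respectively.

Cutting $O$ along $\delta_\pm$ leaves a disk with three cone points, covered by a once-holed torus $F_\pm\subset F$. The group $\rho(\pi_1F_\pm)$ consists of the even words in the three remaining entries. The boundary of $F_-$ maps to $(mp)^2=1$, so $\rho(\pi_1F_-)$ is abelian. It contains $mpw$, which has trace $\omega^3+\omega^2=\omega+\omega^{-1}$, and whose centralizer in $A$ is therefore cyclic of order $7$. In the same way, $\rho(\pi_1F_+)$ is abelian and contains $qmw$. This element has trace $1$, and $T^2+T+1$ is irreducible over $\F_8$, so its centralizer is cyclic of order $9$.

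Let $\widehat F$ be the closed torus obtained by capping off $F$. Then $H_1(F_\pm)=H_1(\widehat F)\cong\Z^2$, and $\rho$ gives homomorphisms $\Z^2\to\Z/7$ and $\Z^2\to\Z/9$. Since $SL_2(\Z)$ surjects onto $SL_2(\Z/7)\times SL_2(\Z/9)$, there is a basis $\alpha_-,\alpha_+$ of $\Z^2$ with $\alpha_-$ in the first kernel and $\alpha_+$ in the second. Represent $\alpha_\pm$ by a simple closed curve in $F_\pm$ covering an arc between two cone points. Then $\rho(\alpha_\pm)=1$.

Let $J$ be $F\times[-1,1]$ with $2$-handles attached along $\alpha_\pm\times\{\pm1\}$. Since $(\widehat F,\alpha_-,\alpha_+)$ is a Heegaard diagram of $S^3$, the manifold $J$ is a knot exterior, and the components of $\partial F$ are meridians. The involution $\iota$ extends by rotating the two handles, and it preserves the Morse function of this handle decomposition. The boundary of $J$ consists of $\partial F\times[-1,1]$ and two annuli $R_\pm$. The involution exchanges the two components of the former and rotates each of the latter. So we can mark $J$ in such a way that $\iota$ is an inversion preserving a genus-one function.

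Now $\rho$ descends to $\pi_1^{\mathrm{orb}}(J/\iota)=\pi_1^{\mathrm{orb}}(O)/\ncl{\alpha_-,\alpha_+}$. This group is a quotient of $\pi_1(J_\iota)$, and under the quotient map the boundary subgroup goes onto the image of $\pi_1^{\mathrm{orb}}(\partial J/\iota)$. The orbifold $R_\pm/\iota$ is a disk with two cone points and contains a copy of $\delta_\pm$. Its group is generated by the boundary loop and the loop around the end of $\delta_\pm$. The boundary subgroup of $\pi_1(J_\iota)$ therefore has image $\langle m,p,q\rangle=U$. As that subgroup is generated by $\mu,\lambda,s$, their images form a basis of $U$.
\end{proof}

\subsection{The deformation}
Fix $k\ge3$. Choose small disjoint squares $C_1,\dots,C_k$ in the interior of $C$, centered on the line $x=0$ and numbered from top to bottom. Let $P$ be the complement of their interiors. Form $M$ from $P\times S^1$ by gluing a copy $J_i$ of $J$ to each $\partial C_i\times S^1$, using the marking. This is a marked exterior of a connected sum of $k$ knots.

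The function $y$ on $P\times S^1$ and rescaled copies of the genus-one function on the $J_i$ fit together to give a genus-$k$ function $\varphi$. Likewise, $\iota_0$ and the copies of $\iota$ give an inversion $\iota$ of $M$ preserving $\varphi$.

Move the squares by translations along a loop of configurations in which $C_1$ travels once around $C_k$ and around no other square. This defines a diffeomorphism $\beta$ of $P$ which is the identity near $\partial P$. Extend it to $M$ by the identity on the $S^1$ factor and on the $J_i$, and put
\[f=\beta\circ\iota,\qquad S=S_f.\]
Every configuration along the loop determines a genus-$k$ function by the same recipe. These functions join $\varphi$ to $\varphi\circ\beta^{-1}=\varphi\circ f^{-1}$. By Proposition \ref{prop:spin}, $S$ is in $(1,2)$-bridge position with respect to a $(3k,k)$-trisection of $S^4$.

\begin{lemma}\label{lem:onto}
The fundamental group of each Price twist along $S$ surjects onto an amalgam $\Gamma=A_1*_\Omega A_2*_\Omega\dots*_\Omega A_k$, where each $A_i$ is a copy of $A$ and $\Omega\cong\F_2^3$ is identified with the subgroup $U$ of each $A_i$.
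\end{lemma}

\begin{proof}
The space $M_f$ is the union of $M_0=(P\times S^1)_f$ and $k$ copies of $J_\iota$. Let $\mu,\lambda_i,s_i$ be the boundary loops of the $i$th copy, based at $*_i$. Since $f$ acts trivially on $H_1(P\times S^1;\F_2)$, the classes $\mu,\lambda_1,\dots,\lambda_k,s$ form a basis of $H_1(M_0;\F_2)$, and $\lambda=\sum\lambda_i$.

Let $\eta_i$ be a path from $*$ to $*_i$ in the right half of $P\times\{0\}$. Then $s_i+s$ is the class of the cycle $\eta_i+f(\eta_i)$. The cycle $\eta_i+\iota(\eta_i)$ encloses $C_1,\dots,C_{i-1}$. Applying $\beta$ adds $\lambda_k$ when $i=1$, adds $\lambda_1$ when $i=k$, and adds nothing otherwise. Therefore
\begin{equation}\label{eq:sections}
s_1=s+\lambda_k,\qquad s_i=s+\sum_{j<i}\lambda_j\quad(1<i<k),\qquad s_k=s+\lambda_1+\sum_{j<k}\lambda_j.
\end{equation}

Choose nonzero vectors $v_1,\dots,v_{k-1}\in\F_2^2$ with consecutive terms distinct and $v_1\ne v_{k-1}$. This is possible because $k\ge3$ and there are three nonzero vectors. Put $v_0=0$ and $\Omega=\F_2^2\oplus\F_2$. For $\epsilon\in\{0,1\}$, define $\psi:\pi_1(M_0)\to\Omega$ by
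\begin{gather*}
\psi(s)=0,\qquad\psi(\mu)=(0,1),\\
\psi(\lambda_i)=(v_{i-1}+v_i,0)\quad(i<k),\qquad\psi(\lambda_k)=(v_{k-1},\epsilon).
\end{gather*}
Then $\psi(\lambda\mu^\epsilon)=0$. By \eqref{eq:sections}, the projections of $\psi(\lambda_i)$ and $\psi(s_i)$ to $\F_2^2$ are
\[
\begin{array}{ll}
v_1\ \text{ and }\ v_{k-1}&\text{for } i=1,\\
v_{i-1}+v_i\ \text{ and }\ v_{i-1}&\text{for } 1<i<k,\\
v_{k-1}\ \text{ and }\ v_1+v_{k-1}&\text{for } i=k.
\end{array}
\]
Each pair is a basis of $\F_2^2$. So $\psi(\mu),\psi(\lambda_i),\psi(s_i)$ is a basis of $\Omega$ for every $i$.

Identify $\Omega$ with $U\subset A_i$ by matching this basis with $\rho(\mu),\rho(\lambda),\rho(s)$. By van Kampen's theorem, $\psi$ and the $k$ copies of $\rho$ combine to give an epimorphism $\pi_1(M_f)\to\Gamma$. It kills $s$ and $\lambda\mu^\epsilon$, so Lemma \ref{lem:groups} finishes the proof.
\end{proof}

\subsection{The rank}
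Weidmann \cite{Weidmann} bounded the rank of amalgams over malnormal subgroups. The subgroup $U$ is not malnormal in $A$, so we give a direct argument by equivariant folding, as in \cite{BF}.

\begin{lemma}\label{lem:rank}
Every group $\Gamma$ as in Lemma \ref{lem:onto} has rank at least $k+1$.
\end{lemma}

\begin{proof}
Give a subgroup $H\le A$ weight $\wt(H)=0$ if it is trivial, weight $1$ if it is nontrivial and fixes a point of $\mathbb P^1(\overline{\F}_2)$, and weight $2$ otherwise. Cyclic groups have weight at most one, so
\begin{equation}\label{eq:subadd}
\wt\langle H,H'\rangle\le\wt(H)+\wt(H'),\qquad\wt\langle H,g\rangle\le\wt(H)+1.
\end{equation}
Let $U'$ be a conjugate of $U$. Each nontrivial element of $U'$ fixes exactly one point, and this point $z$ is the same for all of them. A weight-one subgroup meeting $U'$ nontrivially thus has $z$ as its only fixed point. This gives two more properties.
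\begin{enumerate}
\item[(a)] If $H$ and $H'$ have weight one and both meet $U'$ nontrivially, then $\langle H,H'\rangle$ has weight one.
\item[(b)] If $H$ has weight one and both $H$ and $gHg^{-1}$ meet $U'$ nontrivially, then $gz=z$, so $\langle H,g\rangle$ has weight one.
\end{enumerate}

Let $T$ be the Bass--Serre tree of the star-shaped graph of groups with center $\Omega$ and leaves $A_1,\dots,A_k$. Each vertex stabilizer is a copy of $A$ or of $U\subset A$, so its subgroups have weights. Consider connected $\Gamma$-graphs $G$ with finitely many orbits, together with an equivariant map $G\to T$ taking edges to edges. Define
\[c(G)=1+\#\{\text{orbits of edges with trivial stabilizer}\}+\sum_{v}\bigl(\wt(\Gamma_v)-1\bigr),\]
where $v$ runs over representatives of the vertex orbits. Then $c(T)=k+1$. If $\Gamma$ has $r$ generators, then a subdivision $G_0$ of the Cayley graph admits such a map, and $c(G_0)=r$.

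Suppose that $G\to T$ is not locally injective. Then there are distinct edges $e_1,e_2$ with a common endpoint and the same image. Let $v_1,v_2$ be their other endpoints. We \emph{fold} by identifying $ge_1$ with $ge_2$, and $gv_1$ with $gv_2$, for all $g\in\Gamma$. When two edges or vertices in different orbits are identified, the orbits merge and the new stabilizer is generated by the two old ones. When $x$ is identified with $gx$, the new stabilizer is $\langle\Gamma_x,g\rangle$.

We claim that folding does not increase $c$. If $\Gamma_{e_1}$ or $\Gamma_{e_2}$ is trivial, then the edge term drops by one, and by \eqref{eq:subadd} the vertex term rises by at most one. Otherwise the edge term is unchanged, and both $\Gamma_{v_1}$ and $\Gamma_{v_2}$ meet the stabilizer $U'$ of the image edge nontrivially. If either has weight two, then the vertex term cannot rise, since two is the largest weight. If both have weight one, then it does not rise, by (a) when $v_1$ and $v_2$ lie in different orbits and by (b) when they lie in the same orbit. This proves the claim.

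Each fold lowers the number of edge orbits or enlarges an edge stabilizer, and edge stabilizers have order at most eight. Starting from $G_0$, we therefore reach a locally injective map after finitely many folds. It embeds a connected graph as an invariant subtree of $T$. The action on $T$ is minimal, so this map is an isomorphism. Hence $r=c(G_0)\ge c(T)=k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We have seen that $S$ is in $(1,2)$-bridge position with respect to a $(3k,k)$-trisection. By Lemmas \ref{lem:onto} and \ref{lem:rank}, the group of each twist is infinite and has rank at least $k+1$. Both twists have Euler characteristic $2$. By \eqref{eq:lower}, every trisection of either has $k_i\ge k+1$ and genus at least $3k+3$. Theorem \ref{thm:upper} provides $(3k+3,k+1)$-trisections, so all of these bounds are equalities.
\end{proof}

Taking connected sums with copies of $\mathbb CP^2$ away from $S$ shows that Theorem \ref{thm:upper} is also sharp for every pair $(g,k)$ with $g\ge3k\ge9$.

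\section{Further questions}\label{sec:questions}

The unknotted torus is in $(1,3)$-bridge position in the genus-zero trisection of $S^4$, and surgeries on it realize every finite cyclic fundamental group. By \eqref{eq:lower}, the constant $4$ in Theorem \ref{thm:torus} cannot be replaced by anything smaller than $3$. The same inequality cannot show that $4$ is needed, because the theorem itself bounds the rank of the group by $\min k_i+1$.

\begin{question}
In the setting of Theorem \ref{thm:torus}, does every surgery admit a trisection of genus $g+3$?
\end{question}

Our construction needs at least three summands, and the smallest homology sphere it produces has trisection genus $12$.

\begin{question}
Can $\Sigma_S(S^4)$ fail to be simply connected when $S$ is in $(1,2)$-bridge position with respect to a $(3,1)$- or $(6,2)$-trisection? More generally, which perfect groups occur as $\pi_1(\Sigma_S(S^4))$?
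\end{question}

\end{document}
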